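\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fu}{\mathfrak{u}}

\begin{document}
\title{A short proof of the temperedness criterion\\
for reductive homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $H$ be a reductive subgroup of an algebraic semisimple Lie group $G$.
Benoist and Kobayashi showed that an inequality between two piecewise
linear functions decides whether $L^2(G/H)$ is almost $L^p$, and in
particular whether it is tempered. We give a short proof of their theorem,
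in which Minkowski's inequality replaces the pointwise estimate of the
coefficients.
\end{abstract}

\noindent
\textit{Key words and phrases.} Homogeneous spaces, tempered
representations, integrability of matrix coefficients, Minkowski's
inequality.

\section{Introduction}

Let $H$ be an algebraic reductive subgroup of an algebraic semisimple Lie
group $G$, and let $\fq\simeq\fg/\fh$. No Plancherel formula is known for
$L^2(G/H)$ in this generality. Benoist and Kobayashi nevertheless proved in
\cite[Theorem 4.1]{BK} that, for an even integer $p$, this representation
is almost $L^p$ exactly when $\rho_\fg\le p\,\rho_\fq$ on a maximal split
abelian subspace $\fa$ of $\fh$. Here $\rho_V(Y)$ is the sum of the
positive eigenvalues of $Y$ in $V$. The case $p=2$ is a criterion for
temperedness.

The difficulty is to show that the inequality forces the functions
$g\mapsto\vol(gC\cap C)$, for $C$ compact in $G/H$, to lie in $L^r(G)$ for
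$r>p$. In \cite{BK} these functions are bounded pointwise, by embedding
$G/H$ in a linear representation and following the dynamics of $\exp\fa$
along each facet of a hyperplane arrangement. The temperedness criterion
was extended to non-reductive subgroups in \cite{BK2}.

The most direct earlier proof known to us, and the closest to this paper,
is that of Benoist and Liang \cite[Theorem A and Corollary C]{BL}. It
adapts to all closed subgroups a method of Lutsko, Weich and Wolf
\cite{LWW} for discrete subgroups, and Liang \cite{Li} has developed it
further for induced representations. Benoist and Liang identify the
pointwise rate of decay of the coefficients with the rate of growth of $H$
in the sets $BgB$, for $B$ compact in $G$. They then compare these two
rates with the exponent of integrability and with $\sup\rho_\fh/\rho_\fg$.
Their tools include the Bruhat and Cartan decompositions of $G$ and the
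stability of the Cartan projection under bounded perturbations.

Both proofs pass through pointwise decay, although the theorem is about
norms. This suggests a question: \textsl{can one bound the $L^r$-norm of
$\vol(gC\cap C)$ without bounding its values?}

We show that one can, and that most of the work then disappears. Up to a
constant, $\vol(gC\cap C)$ is at most the integral over $h\in H$ of the
functions $\Phi_h(g)=\vol_G(B\cap gBh)$. The $L^1$-norm of $\Phi_h$ does
not depend on $h$, and its supremum is $O(e^{-\rho_\fg(Y)})$ for $h=e^Y$.
Both facts come from Fubini's theorem. By Minkowski's inequality, up to
constants,
\[
\|\vol(gC\cap C)\|_{L^r(G)}
\le\int_H\|\Phi_h\|_1^{\frac1r}\,\|\Phi_h\|_\infty^{1-\frac1r}\,dh
\le\int_\fa e^{\frac1r\rho_\fg(Y)-\rho_\fq(Y)}\,dY .
\]
This is the whole of the difficult implication. We never need to know
which elements $h$ contribute at a given point $g$. Hence no growth
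exponent, no Cartan projection and no decomposition of $G$ occurs, and the
estimate holds for every unimodular algebraic group $G$.

Several ingredients are borrowed. The reduction to $\vol(gC\cap C)$
(Lemma \ref{lem:red}) and the local lower bound (Lemma \ref{lem:low}) come
from \cite{BK}. Lifting the coefficients to $G$ and using the decay of
volume there is the method of \cite{LWW} and \cite{BL}. In particular
Lemma \ref{lem:sup} is a variant of an estimate obtained in Bruhat
coordinates in \cite[Section 4.1]{BL}, and the volume bound of Proposition
\ref{prop:group}\,b) is classical. We prove all these statements. Our
contribution is to take the $L^r$-norm before integrating over $H$, and to
prove Lemma \ref{lem:sup} without coordinates. From representation theory
we quote only Proposition \ref{prop:CHH}, which is also the starting point
of \cite{BK} and \cite{BL}.

Chapter 2 recalls the background. Chapter 3 treats the model case of the
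action of $G\times G$ on $G$. The criterion (Theorem \ref{thm:main}) is
proved in Chapter 4. Chapter 5, which is not needed for this proof, extends
it to all real $p\ge2$ and comments on the pointwise estimate of \cite{BK}.

\section{Preliminary results}

This chapter fixes the notation and states the classical facts that we use.
By an algebraic Lie group we mean an open subgroup of the group of real
points of a linear algebraic group over $\mathbb R$. It has finitely many
connected components, and it is unimodular if it is reductive.

\subsection{Almost $L^p$ and tempered representations}

A unitary representation $\pi$ of a unimodular Lie group $G$ is
\emph{almost $L^p$}, where $p\ge2$, if its space has a dense subset $D$
such that $g\mapsto\langle\pi(g)v,w\rangle$ lies in $L^r(G)$ for all
$v,w\in D$ and all $r>p$. It is \emph{tempered} if it is weakly contained
in $L^2(G)$. A representation is tempered if and only if its restriction to
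a given open subgroup of finite index is tempered, since restriction and
induction preserve weak containment \cite[Appendix F]{BHV}.

\begin{proposition}[Harish-Chandra; Cowling, Haagerup, Howe]
\label{prop:CHH}
Let $G$ be a connected semisimple Lie group with finite center, $K$ a
maximal compact subgroup, $\Xi$ the Harish-Chandra function and $\pi$ a
unitary representation of $G$.\\
a) The function $\Xi$ lies in $L^s(G)$ for every $s>2$.\\
b) The representation $\pi$ is tempered if and only if it is almost
$L^2$.\\
c) If $\pi$ is almost $L^p$ for a positive even integer $p$, then
\[
|\langle\pi(g)v,w\rangle|\le\Xi(g)^{2/p}\,\|v\|\,\|w\|
\]
for all $g\in G$ and all $K$-invariant vectors $v,w$.
\end{proposition}

See \cite[Section VII.8]{Kn} for a), and \cite[Theorems 1, 2 and
Corollary]{CHH} for b) and c).

\subsection{Representations in $L^2(X)$}

Suppose that $G$ acts continuously on a locally compact space $X$ and
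preserves a Radon measure $\vol$. For $C\subset X$ compact, we write
\[
f_C(g):=\vol(gC\cap C).
\]
This is the diagonal coefficient of the vector $\mathbf 1_C\in L^2(X)$.

\begin{lemma}\label{lem:red}
Let $G$ be an algebraic semisimple Lie group and $p$ a positive even
integer. Then $L^2(X)$ is almost $L^p$ if and only if
\begin{equation}\label{eqn:cond}
f_C\in L^r(G)\quad\text{for every compact $C\subset X$ and every $r>p$.}
\end{equation}
It is tempered if and only if it is almost $L^2$.
\end{lemma}

\begin{proof}
The coefficient of two continuous functions supported in $C$ is bounded by
a multiple of $f_C$. So \eqref{eqn:cond} implies that $L^2(X)$ is almost
$L^p$ for $G$, and hence also for the identity component $G^0$.

Suppose conversely that $L^2(X)$ is almost $L^p$ for $G^0$. Write $G$ as a
finite union of cosets $g_iG^0$. Choose a compact set $C'$ which contains
$C$ and all the $g_i^{-1}C$, and is invariant under a maximal compact
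subgroup of $G^0$. By Proposition \ref{prop:CHH}\,c),
\[
f_C(g_ig)\le f_{C'}(g)\le\vol(C')\,\Xi(g)^{2/p}\qquad(g\in G^0),
\]
and \eqref{eqn:cond} follows from Proposition \ref{prop:CHH}\,a).

Thus being almost $L^2$, like being tempered, can be tested on $G^0$. The
last assertion is now Proposition \ref{prop:CHH}\,b).
\end{proof}

\subsection{Function $\rho_V$ and Haar measures}\label{sec:haar}

Let $G\subset GL(n,\mathbb R)$ be a unimodular algebraic Lie group and $H$
an algebraic reductive subgroup. Let $\fq$ be an $H$-invariant complement
of $\fh$ in $\fg$. Let $\fa$ be a maximal split abelian subspace of $\fh$,
that is, the Lie algebra of a maximal $\mathbb R$-split torus. It is
diagonalizable in $\mathbb R^n$ and in each of the modules
$V=\fg,\fh,\fq$. If $\lambda_1,\dots,\lambda_d$ are its weights in $V$,
repeated according to multiplicity, we set as in \cite{BK}
\[
\rho_V(Y):=\sum_{i=1}^d\max(\lambda_i(Y),0)\qquad(Y\in\fa).
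\]
These functions are continuous and positively homogeneous, and
$\rho_\fg=\rho_\fh+\rho_\fq$. We need three standard facts on Haar
measures.

\medskip\noindent
\emph{Quotients.} If $L\subset G$ is a closed unimodular subgroup, then
$G/L$ carries an invariant Radon measure such that, for every Borel
function $F\ge0$,
\begin{equation}\label{eqn:weil}
\int_GF(x)\,dx=\int_{G/L}\int_LF(x\ell)\,d\ell\,d(xL)
\end{equation}
(see \cite[Appendix B]{BHV}). We denote these measures by $\vol_G$,
$\vol_L$ and $\vol_{G/L}$, and we drop the index for $G/H$.

\medskip\noindent
\emph{Polar coordinates in $H$.} There are a maximal compact subgroup
$H_K$ of $H$ and a Lebesgue measure on $\fa$ such that, for every
$H_K$-biinvariant Borel function $F\ge0$,
\begin{equation}\label{eqn:polar}
\int_HF(h)\,dh\le\int_\fa F(e^Y)\,e^{\rho_\fh(Y)}\,dY .
\end{equation}
Indeed, equality holds with the density
$\prod_{\alpha>0}|\sinh\alpha(Y)|^{\dim\fh_\alpha}$, the product being over
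the positive restricted roots \cite[2.4.2]{Wa}, and this density is at most
$e^{\rho_\fh(Y)}$.

\medskip\noindent
\emph{Expanded subgroups.} For $Y\in\fa$, let $\fu_Y\subset\fg$ be the sum
of the eigenspaces of $\ad Y$ with positive eigenvalue. This subalgebra is
strictly triangular in a suitably ordered eigenbasis of $Y$ in
$\mathbb R^n$. So $U_Y:=\exp\fu_Y$ is a closed unimodular subgroup of $G$,
whose Haar measure is the image of the Lebesgue measure of $\fu_Y$. It is
normalized by $e^Y$, and for every Borel set $E\subset U_Y$,
\begin{equation}\label{eqn:contract}
\vol_{U_Y}(e^{-Y}Ee^{Y})=e^{-\rho_\fg(Y)}\vol_{U_Y}(E).
\end{equation}
There are only finitely many groups $U_Y$, since $\fu_Y$ is a sum of weight
spaces of $\fa$. We fix a Haar measure on each of them.

\section{Representations in $L^2(G)$}

We keep the setting of Section \ref{sec:haar} and study the coefficients of
$G\times G$ in $L^2(G)$. Fix a compact set $B\subset G$ of positive measure
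and put
\[
\Phi_h(g):=\vol_G(B\cap gBh)\qquad(g,h\in G).
\]
Being a coefficient of $\mathbf 1_B$, this function is continuous in
$(g,h)$.

\subsection{$L^r$-norm of $\vol_G(B\cap gBh)$}

\begin{proposition}\label{prop:group}
Let $1\le r<\infty$. There are constants $M,m>0$ such that, for all
$Y\in\fa$,\\
a) $\|\Phi_{e^Y}\|_{L^r(G)}\le M\,e^{-(1-\frac1r)\rho_\fg(Y)}$,\\
b) $\vol_G(Be^YB^{-1})\ge m\,e^{\rho_\fg(Y)}$.
\end{proposition}

\begin{proof}
By Fubini's theorem and unimodularity, for every $h\in G$,
\[
\|\Phi_h\|_1=\int_B\vol_G(xh^{-1}B^{-1})\,dx=\vol_G(B)^2 .
\]
Lemma \ref{lem:sup} below gives
$\|\Phi_{e^Y}\|_\infty\le M_0\,e^{-\rho_\fg(Y)}$. Assertion a) follows
because $\|\Phi\|_r^r\le\|\Phi\|_1\|\Phi\|_\infty^{r-1}$. Moreover
$\Phi_{e^Y}$ vanishes outside $(Be^YB^{-1})^{-1}$. Hence
$\vol_G(B)^2\le M_0\,e^{-\rho_\fg(Y)}\vol_G(Be^YB^{-1})$, which is b).
\end{proof}

\subsection{Estimate of $\vol_G(B\cap gBe^Y)$}

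\begin{lemma}\label{lem:sup}
There is a constant $M_0>0$ such that
\[
\vol_G(B\cap gBe^Y)\le M_0\,e^{-\rho_\fg(Y)}
\quad\text{for all $g\in G$ and $Y\in\fa$.}
\]
\end{lemma}

\begin{proof}
We slice $S:=B\cap gBe^Y$ along the cosets of $U:=U_Y$. If $x$ and $xu$
both lie in $S$, with $u\in U$, then
\[
u\in S^{-1}S\cap U\subset e^{-Y}(B^{-1}B\cap U)\,e^Y .
\]
By \eqref{eqn:contract}, every slice therefore has measure at most
$e^{-\rho_\fg(Y)}\vol_U(B^{-1}B\cap U)$. The cosets which meet $S$ belong
to the compact set $BU/U$. So \eqref{eqn:weil} gives
\[
\vol_G(S)\le\vol_{G/U}(BU/U)\,\vol_U(B^{-1}B\cap U)\,e^{-\rho_\fg(Y)} .
\]
As only finitely many groups $U$ occur, the lemma is proved.
\end{proof}

\section{Representations in $L^2(G/H)$}

We now turn to the space $X=G/H$, with base point $x_0=eH$.

\subsection{Criterion for temperedness of $L^2(G/H)$}

\begin{theorem}[Benoist, Kobayashi]\label{thm:main}
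Suppose that $G$ is an algebraic semisimple Lie group and that $H$ is an
algebraic reductive subgroup. Let $p$ be a positive even integer.\\
a) $L^2(G/H)$ is tempered if and only if $\rho_\fh\le\rho_\fq$ on $\fa$.\\
b) $L^2(G/H)$ is almost $L^p$ if and only if $\rho_\fg\le p\,\rho_\fq$ on
$\fa$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:red} and Proposition \ref{prop:main} below, $L^2(G/H)$ is
almost $L^p$ if and only if
\[
\rho_\fg(Y)<r\,\rho_\fq(Y)
\quad\text{for all $r>p$ and all $Y\in\fa\smallsetminus\{0\}$.}
\]
For $Y\ne0$, the map $\ad Y$ is nonzero, diagonalizable and of trace zero,
so that $\rho_\fg(Y)>0$. The condition above is therefore equivalent to
$\rho_\fg\le p\,\rho_\fq$. This proves b). Assertion a) is the case $p=2$,
by the last part of Lemma \ref{lem:red} and the equality
$\rho_\fg=\rho_\fh+\rho_\fq$.
\end{proof}

\subsection{$L^r$-norm of $\vol(gC\cap C)$}

\begin{proposition}\label{prop:main}
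Let $G$ be a unimodular algebraic Lie group, $H$ an algebraic reductive
subgroup and $1\le r<\infty$. The following are equivalent:\\
(i) $f_C\in L^r(G)$ for every compact set $C\subset G/H$;\\
(ii) $\rho_\fg(Y)<r\,\rho_\fq(Y)$ for every $Y\in\fa\smallsetminus\{0\}$.
\end{proposition}

For a reductive group $G$ acting with compact kernel, this is the statement
of \cite[Proposition 4.3]{BK}. We prove one implication in each of the next
two sections.

\subsection{Lower bound for the $L^r$-norm}

\begin{lemma}\label{lem:low}
There are a compact set $C_0\subset X$ and a constant $m_0>0$ such that
$f_{C_0}(e^Y)\ge m_0\,e^{-\rho_\fq(Y)}$ for all $Y\in\fa$.
\end{lemma}

\begin{proof}
The map $\psi\colon\fq\to X$, $Z\mapsto e^Zx_0$, is a local diffeomorphism
at $0$ and satisfies $\psi(\Ad(e^Y)Z)=e^Y\psi(Z)$. In a basis of weight
vectors of $\fq$, take a closed cube $Q$ centered at $0$ on which $\psi$ is
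injective with Jacobian bounded below by a positive constant. Put
$C_0:=\psi(Q)$. The box $Q\cap\Ad(e^{-Y})Q$ has Lebesgue measure
$e^{-\rho_\fq(Y)}$ times that of $Q$. Its image under $\psi$ lies in
$C_0\cap e^{-Y}C_0$, a set of volume $f_{C_0}(e^Y)$.
\end{proof}

\begin{proof}[Proof of (i) $\Rightarrow$ (ii)]
Let $B\subset G$ be compact of positive measure, and let $C:=BC_0$. If
$g=b_1e^Yb_2^{-1}$ with $b_1,b_2\in B$, then $gC\cap C$ contains
$b_1(e^YC_0\cap C_0)$. Lemma \ref{lem:low} and Proposition
\ref{prop:group}\,b) thus give, for $Y\in\fa$ and $t>0$,
\[
\int_{Be^{tY}B^{-1}}f_C(g)^r\,dg\ \ge\
m\,m_0^r\;e^{t(\rho_\fg(Y)-r\rho_\fq(Y))}.
\]
If $Y\neq0$, the domain of integration leaves every compact set as
$t\to\infty$. By (i) the left side tends to $0$, so
$\rho_\fg(Y)<r\,\rho_\fq(Y)$.
\end{proof}

\subsection{Upper bound for the $L^r$-norm}

\begin{proof}[Proof of (ii) $\Rightarrow$ (i)]
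Let $C\subset X$ be compact. Choose a compact set $B_1\subset G$ of
positive measure with $C\subset B_1x_0$, and a compact neighborhood $B_2$
of $e$ in $H$ with $B_2H_K=B_2$. Put $B:=B_1B_2$ and $c:=\vol_H(B_2)>0$.
The function on $X$
\[
\varphi(xH):=\int_H\mathbf 1_B(xh)\,dh
\]
is at least $c$ on $C$. By \eqref{eqn:weil}, Fubini's theorem and the
change of variable $h\mapsto h^{-1}$,
\begin{align*}
c^2f_C(g)
&\le\int_X\varphi(y)\,\varphi(g^{-1}y)\,dy
 =\int_B\varphi(g^{-1}xH)\,dx\\
&=\int_H\vol_G(B\cap gBh^{-1})\,dh
 =\int_H\Phi_h(g)\,dh .
\end{align*}
Since $BH_K=B$ and $\vol_G$ is right invariant, $\Phi_{khk'}=\Phi_h$ for
$k,k'\in H_K$. We apply in turn Minkowski's integral inequality, formula
\eqref{eqn:polar} and Proposition \ref{prop:group}\,a):
\begin{align*}
c^2\,\|f_C\|_{L^r(G)}
&\le\int_H\|\Phi_h\|_{L^r(G)}\,dh\\
&\le M\int_\fa e^{-(1-\frac1r)\rho_\fg(Y)}\,e^{\rho_\fh(Y)}\,dY
 =M\int_\fa e^{\frac1r\rho_\fg(Y)-\rho_\fq(Y)}\,dY .
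\end{align*}
The last exponent is continuous, positively homogeneous and, by (ii),
negative for $Y\ne0$. It is therefore at most $-\varepsilon\|Y\|$ for some
$\varepsilon>0$, and the integral converges.
\end{proof}

The proofs of Proposition \ref{prop:main} and Theorem \ref{thm:main} are
now complete.

\section{Complements}

\subsection{Real exponents}

The parity of $p$ was used only in Proposition \ref{prop:CHH}\,c). It is
known to be unnecessary, by the work of Samei and Wiersma \cite{SW} and of
Cowling \cite{Co}; see also \cite{BL}. We include a proof, which combines
the spectral radius argument of \cite{CHH} with interpolation.

\begin{proposition}
Proposition \ref{prop:CHH}\,c), and hence Lemma \ref{lem:red} and Theorem
\ref{thm:main}, hold for every real $p\ge2$.
\end{proposition}

\begin{proof}
Fix $g\in G$ and $r>p$, and let $r'$ be the conjugate exponent. Let $m_K$
be the Haar probability measure of $K$. Put $\mu:=m_K*\delta_g*m_K$ and
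$\nu:=\mu^**\mu$. Left convolution by $\nu$ has norm at most $1$ on
$L^1(G)$. It has norm at most $\Xi(g)^2$ on $L^2(G)$, by the case $p=2$
applied to the regular representation. By the Riesz--Thorin theorem, its
norm on $L^{r'}(G)$ is at most $\Xi(g)^{4/r}$.

Let $D$ be the dense set given by the almost $L^p$ property. The unit
vectors of the form $\xi=\pi(\phi)u$, with $\phi\in C_c(G)$ and $u\in D$,
are dense in the unit sphere. For such a vector and $n\ge1$, Jensen's
inequality for the positive operator $\pi(\nu)$ and H\"older's inequality
give
\begin{align*}
\|\pi(\mu)\xi\|^{2n}\le\langle\pi(\nu)^n\xi,\xi\rangle
&=\int_G(\phi^**\nu^{*n}*\phi)(x)\,\langle\pi(x)u,u\rangle\,dx\\
&\le\Xi(g)^{4n/r}\,\|\phi\|_1\,\|\phi\|_{r'}\,
   \|\langle\pi(\cdot)u,u\rangle\|_r .
\end{align*}
Take $2n$-th roots, let $n\to\infty$, and then let $r\to p$. We obtain
$\|\pi(\mu)\|\le\Xi(g)^{2/p}$. Finally,
$\langle\pi(g)v,w\rangle=\langle\pi(\mu)v,w\rangle$ when $v$ and $w$ are
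$K$-invariant.
\end{proof}

\subsection{Pointwise estimates}

We have neither used nor recovered the intermediate estimate
\cite[Theorem 4.4]{BK}. In the arXiv version it states that, for $C$ large
and $Y\in\fa$, the value $f_C(e^Y)$ lies between two positive multiples of
$e^{-\rho_\fq^{\min}(Y)}$. Here $\rho_\fq^{\min}(Y)$ is the minimum of
$\rho_\fq$ over the conjugates of $Y$ under the Weyl group of $G$ which lie
in $\fa$.

That formulation needs a correction, because $\rho_\fq^{\min}$ can be
discontinuous. Take $G=SL(5,\mathbb R)$ and $H=SL(2,\mathbb R)\times T$,
where $T$ is the diagonal subgroup of $SL(3,\mathbb R)$. For
$Y=\operatorname{diag}(x,-x,y_1,y_2,y_3)\in\fa$ one has
$\rho_\fq(Y)=\rho_\fg(Y)-2|x|$. For generic $Y$, the first two entries are
the only pair with sum zero, so $\rho_\fq^{\min}(Y)=\rho_\fq(Y)$. As $f_C$
is continuous, the upper estimate would give
$f_C(e^Y)=O(e^{-\rho_\fq(Y)})$ on all of $\fa$. This contradicts the lower
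estimate along $Y=\operatorname{diag}(0,0,t,-t,0)$, where
$\rho_\fq^{\min}(Y)=\rho_\fq(Y)-2|t|$. Chapter 4 shows that Theorem 4.1 and
Proposition 4.3 of \cite{BK} are unaffected, and so is the use of the
latter in \cite{MO}.

\begin{thebibliography}{99}

\bibitem{BHV}
B.~Bekka, P.~de la Harpe and A.~Valette,
\emph{Kazhdan's property (T)},
Cambridge University Press, 2008.

\bibitem{BK}
Y.~Benoist and T.~Kobayashi,
Tempered reductive homogeneous spaces,
\emph{J. Eur. Math. Soc.} \textbf{17} (2015), 3015--3036;
arXiv:1211.1203.

\bibitem{BK2}
Y.~Benoist and T.~Kobayashi,
Tempered homogeneous spaces II,
in \emph{Dynamics, geometry, number theory},
University of Chicago Press, 2022, 213--245.

\bibitem{BL}
Y.~Benoist and S.~Liang,
On the rate of exponential decay of coefficients on homogeneous spaces,
arXiv:2507.02469.

\bibitem{Co}
M.~Cowling,
Decay estimates for matrix coefficients of unitary representations of
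semisimple Lie groups,
\emph{J. Funct. Anal.} \textbf{285} (2023), 110061.

\bibitem{CHH}
M.~Cowling, U.~Haagerup and R.~Howe,
Almost $L^2$ matrix coefficients,
\emph{J. Reine Angew. Math.} \textbf{387} (1988), 97--110.

\bibitem{Kn}
A.~Knapp,
\emph{Representation theory of semisimple groups},
Princeton University Press, 1986.

\bibitem{Li}
S.~Liang,
Tempered induced representations,
arXiv:2612.40494.

\bibitem{LWW}
C.~Lutsko, T.~Weich and L.~Wolf,
Polyhedral bounds on the joint spectrum and temperedness of locally
symmetric spaces, preprint, 2024.

\bibitem{MO}
K.~Maeda and Y.~Oshima,
Square integrability of regular representations on reductive homogeneous
spaces, arXiv:2601.02188.

\bibitem{SW}
E.~Samei and M.~Wiersma,
Exotic $C^*$-algebras of geometric groups,
\emph{J. Funct. Anal.} \textbf{286} (2024).

\bibitem{Wa}
N.~Wallach,
\emph{Real reductive groups I},
Academic Press, 1988.

\end{thebibliography}
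\end{document}
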